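# Self-interacting ABF: rates, fluctuations, the bandwidth threshold, and convergence to the exact free energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benaïm, Bréhier and Monmarché proved that the self-interacting Adaptive Biasing Force (ABF) method with a fixed, sufficiently narrow kernel converges almost surely to an approximation of the free energy. They gave no rate, and conjectured a central limit theorem. Under their assumptions we prove the rate $\sqrt{\log\log t/t}$ and a central limit theorem. The conjectured variance turns out to be wrong for every non-separable potential. For kernels with Gaussian tails we give an explicit sufficient condition on the bandwidth. It is optimal up to a constant for one reaction coordinate, and up to a logarithm for several. Finally, with a bandwidth that shrinks during the run, the method converges almost surely to the exact free energy. For at most three reaction coordinates it does so at rate $t^{-1/2}$, with the same Gaussian limit as a simulation driven by the exact bias.

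## 1. Setting and results

### 1.1 The algorithm

Let $\mathbb T=\mathbb R/\mathbb Z$, $1\le m<d$, and $x=(y,z)\in\mathbb T^{d-m}\times\mathbb T^m$. Let $V\in C^\infty(\mathbb T^d)$ and $\mu_\star\propto e^{-V}dx$. We add a constant to $V$ so that the free energy $A_\star(z)=-\log\int e^{-V(y,z)}dy$ has mean zero. Put
$$a=\nabla A_\star,\quad L=\|\nabla^2A_\star\|_\infty,\quad U=V-A_\star,\quad g=\nabla_zV-a,\quad \bar f(z)=\int f e^{-U}dy .$$
Then $\bar g=0$. Also, $g\equiv0$ exactly when $V$ is *separable*, meaning $V=V_1(y)+V_2(z)$.

For a function $b$ on $\mathbb T^m$, set
$$\rho_b=\frac{e^b}{\int e^b},\qquad \Pi_b(dx)=\rho_b(z)e^{-U(x)}dx,\qquad \mathcal L_b=\Delta-\nabla(U-b)\cdot\nabla .$$
The operator $\mathcal L_b$ generates the dynamics with frozen bias $A_\star+b$, and $\Pi_b$ is its invariant law. The $z$-marginal of $\Pi_0$ is uniform. Let $Q_bf$ be the solution of $-\mathcal L_bu=f-\Pi_b(f)$ with $\int u\,dx=0$. The asymptotic variance of time averages of $f$ under the frozen dynamics is
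$$\sigma_b^2(f)=2\,\Pi_b(|\nabla Q_bf|^2).$$

Let $\mathcal PF=\Delta^{-1}\operatorname{div}F$ be the mean-zero potential of the gradient part of a vector field $F$ on $\mathbb T^m$. Its adjoint is $\mathcal P^*\varphi=-\nabla\Delta^{-1}(\varphi-\int\varphi)$.

Given smooth positive kernels $K_s$, the ABF process $X_t=(Y_t,Z_t)$ solves
$$
\begin{aligned}
dX_t&=-\nabla V(X_t)\,dt+(0,\nabla A_t(Z_t))\,dt+\sqrt2\,dW_t,\qquad A_t=\mathcal PF_t,\\
F_t(z)&=\frac1{N_t(z)}\int_0^tK_s(Z_s,z)\nabla_zV(X_s)\,ds,\qquad N_t(z)=\int_0^tK_s(Z_s,z)\,ds .
\end{aligned}\tag{1}
$$
The starting point is arbitrary. For the kernels below, the drift is a bounded Lipschitz functional of the path on bounded time intervals. Hence (1) has a unique global strong solution. Write $\mu_t=t^{-1}\int_0^t\delta_{X_s}ds$.

When $K_s=K$ is fixed, (1) is exactly the algorithm of [1]. Then $F_t=F[\mu_t]$, where
$$F[\mu](z)=\frac{\int K(z',z)\nabla_zV(x')\,\mu(dx')}{\int K(z',z)\,\mu(dx')},\qquad x'=(y',z').$$
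An *equilibrium* is a function $A=A_\star+b$ with $A=\mathcal PF[\Pi_b]$.

### 1.2 Previous results

To my knowledge, the best result for (1) is the main theorem of Benaïm, Bréhier and Monmarché [1]. It concerns fixed kernels $K_\epsilon$ that integrate to $1$ in each variable and satisfy
$$\sup_z\int|z-z'|^2\big(K_\epsilon(z',z)+K_\epsilon(z,z')\big)dz'\le c_K\epsilon. \tag{2}$$
For small $\epsilon$ there is a unique equilibrium $A_\infty$, it satisfies $\|A_\infty-A_\star\|_{W^{1,p}}\le C_p\sqrt\epsilon$, and $A_t$ and $\mu_t$ converge almost surely. No rate is given. The threshold for $\epsilon$ comes from constants that are exponential in $\|A_\star\|_\infty$. The first remark after that theorem conjectures a central limit theorem for $\mu_t$ with the frozen-bias variance.

Related results concern other dynamics.

- Ehrlacher, Lelièvre and Monmarché [2] treat an ABF variant built on the *reweighted* occupation measure. They prove convergence to a regularized free energy. For reweighted averages they prove an $O(1/t)$ mean-square error and identify the frozen-bias variance. See [3] for adaptive biasing potentials.
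- For mean-field ABF, which corresponds to infinitely many replicas, convergence to the exact free energy is known [4, 5].
- Benaïm and Raimond [6] prove a central limit theorem for self-interacting diffusions whose drift is linear in $\mu_t$. This excludes (1).
- Shrinking bandwidths are used numerically in the ABF variant of [7].

### 1.3 New results for a fixed kernel

Assume $\int K(z',z)dz'=1$ for all $z$. We use either of two hypotheses.

**(K1)** $K=K_\epsilon$ is as in (2), and $\epsilon\le\epsilon_0$.

**(K2)** For some $h>0$,
$$\sup_z\int e^{|z-z'|^2/h^2}K(z',z)\,dz'\le e, \tag{3}$$
and $Lh^2\Lambda\le c_m$. Here $\Lambda=1$ if $m=1$, and $\Lambda=\log(e+\lambda)$ if $m\ge2$, with $\lambda=h^{-1}+\|\nabla_z\log K\|_\infty$.

For the von Mises kernel used as the example in [1], $h$ is comparable to the width and $\Lambda=O(\log(e+1/h))$.

**Theorem A.** *There are $\epsilon_0=\epsilon_0(m,L,c_K)>0$ and $c_m>0$, depending only on the indicated quantities, such that the following holds under (K1) or (K2).*

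1. *There is a unique equilibrium $A_\infty=A_\star+b_\infty$. Put $\mu_\infty=\Pi_{b_\infty}$.*

2. *For every $k$ and every bounded Borel $\varphi$, almost surely,*
$$\|A_t-A_\infty\|_{C^k}+|\mu_t(\varphi)-\mu_\infty(\varphi)|=O\big(\sqrt{\log\log t/t}\big).$$

3. *Define*
$$H_{x'}(z)=\frac{K(z',z)\big(\nabla_zV(x')-F[\mu_\infty](z)\big)}{\int K(u,z)\rho_{b_\infty}(u)\,du},\qquad J\varphi(x')=\operatorname{Cov}_{\mu_\infty}(\mathcal PH_{x'},\varphi).$$
*For every bounded Borel $\varphi$,*
$$\sqrt t\,(\mu_t-\mu_\infty)(\varphi)\Rightarrow\mathcal N(0,\Sigma(\varphi)),\qquad \Sigma(\varphi)=\int_0^\infty e^{-s}\,\sigma_{b_\infty}^2(e^{sJ}\varphi)\,ds<\infty .$$

4. *Under (K2), $\|\nabla b_\infty\|_\infty\le C_m\Lambda Lh$. Under (K1), $\|b_\infty\|_{W^{1,p}}\le C_p\sqrt\epsilon$ for $p<\infty$, as in [1]. If moreover $K_\epsilon$ is an even convolution kernel, then $\|b_\infty\|_{C^k}\le C_k\epsilon$ for every $k$.*

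**Theorem B (the conjectured variance is wrong).** *Let $V$ be non-separable. There is a smooth $\varphi$, independent of the kernel, such that for every family satisfying (2),*
$$\lim_{\epsilon\to0}\big(\Sigma(\varphi)-\sigma^2_{b_\infty}(\varphi)\big)>0 .$$

**Theorem C (the threshold has the right order).** *For each $m$ there is a constant $C$ with the following property. For arbitrarily small $h$, there are a potential $V$ and an even convolution kernel satisfying (3), with $Lh^2\le C$ and $\lambda\le Ch^{-2}$, that have at least three equilibria.*

Thus the smallness assumption of [1] cannot be removed. Condition (K2) is optimal up to a constant when $m=1$, and up to a logarithm when $m\ge2$.

### 1.4 New results for a shrinking bandwidth

Now each sample is deposited with the current bandwidth, as in recursive kernel regression. Old samples need not be stored. Take $K_t(z',z)=k_t(z-z')$, where $k_t$ is the von Mises probability density
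$$k_t(z)\propto\exp\Big(-h_t^{-2}\sum_{j=1}^m\sin^2\pi z_j\Big),\qquad h_t=(1+t)^{-\alpha},\quad\alpha>0 .$$
Put $\kappa=\alpha\max(m-2,0)$ and $\gamma=\min\big(2\alpha,\frac{1-\kappa}2\big)$.

**Theorem D (exact free energy).** *Let $V$ be any smooth potential, and assume $\kappa<1$.*

1. *Almost surely, $\mu_t\to\Pi_0$ weakly and $A_t\to A_\star$ in $W^{1,p}$ for every $p<\infty$. For every $\delta>0$,*
$$\|A_t-A_\star\|_{W^{1,r}}=O(t^{-\gamma+\delta})\quad\text{a.s.},$$
*where $r=2$ if $\kappa\le\frac12$, and $r=1+\frac1m$ otherwise.*

2. *Suppose $m\le2$ and $\alpha>\frac14$, or $m=3$ and $\frac14<\alpha<\frac25$. Then*
$$\sqrt t\,(A_t-A_\star)\Rightarrow\mathbb G\quad\text{in }L^2(\mathbb T^m),$$
*where $\mathbb G$ is centered Gaussian with $\operatorname{Var}\langle\mathbb G,\varphi\rangle=\sigma_0^2(g\cdot\mathcal P^*\varphi)$. The limit is the same if $X$ is driven by the exact bias $\nabla A_\star$ and $A_t$ is only recorded.*

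3. *If $\kappa<\frac12$, then for every $m$ and every smooth $\varphi$,*
$$\sqrt t\left(\frac{\int_0^t\varphi(X_s)e^{-A_s(Z_s)}ds}{\int_0^te^{-A_s(Z_s)}ds}-\mu_\star(\varphi)\right)\Rightarrow\mathcal N\left(0,\frac{\sigma_0^2\big(e^{-A_\star}(\varphi-\mu_\star(\varphi))\big)}{\Pi_0(e^{-A_\star})^2}\right).$$

For $m\ge2$, the choice $\alpha=1/(m+2)$ gives $\gamma=2/(m+2)$. The restriction $m\le3$ in part 2 is necessary for non-separable $V$, as shown at the end of Section 6. I do not claim that the ranges of $\alpha$ are optimal.

## 2. An averaging estimate uniform in the kernel

We use throughout the Calderón–Zygmund bound $\|\mathcal PF\|_{W^{1,p}}\le C_p\|F\|_p$ for $1<p<\infty$. Put
$$B_t=A_t-A_\star=\mathcal P(F_t-a).$$
As observed in [1], $|F_t|\le\|\nabla_zV\|_\infty$. Hence $B_t$ is bounded in every $W^{1,p}$ with $p<\infty$, and in $C^{1/2}$. These bounds are deterministic and do not depend on $t$ or on the kernels. For $t>0$,
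$$\dot F_t=\frac{K_t(Z_t,\cdot)}{N_t}\big(\nabla_zV(X_t)-F_t\big),\qquad\text{so}\qquad|\dot F_t|\le C\,\partial_t\log N_t. \tag{4}$$

Define the mixed norm $|f|_p=\big\|\sup_y|f(y,\cdot)|\big\|_{L^p(\mathbb T^m)}$. In this norm the exponents below depend on $m$ rather than on $d$.

**Lemma 1.** *Let $p>m$ and $q>\max(1,m/2)$. Uniformly over smooth $b,b'$ in a bounded subset of $C^{1/2}$,*
$$\|Q_bf\|_\infty\le C|f|_q,\qquad\|\nabla Q_bf\|_\infty\le C|f|_p,$$
$$\|\nabla(Q_b-Q_{b'})f\|_\infty\le C\|\nabla(b-b')\|_p\,|f|_p .$$
*Also, $Q_b:L^{d+1}(\mathbb T^d)\to C^1$ is uniformly bounded. In particular the three bounds extend to bounded Borel $f$, with $\|f\|_\infty$ on the right.*

*Proof.* Let $w=e^{b-U}$, $\mathcal A=\operatorname{div}(w\nabla\,\cdot)$ and $\tilde f=w(f-\Pi_b(f))$. Then $\int\tilde f\,dx=0$, $|\tilde f|_q\le C|f|_q$, and
$$Q_bf=\int_0^\infty e^{s\mathcal A}\tilde f\,ds .$$
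The coefficient $w$ is uniformly elliptic and uniformly Hölder, so two classical estimates hold with uniform constants.

- Aronson's bound [8]: the heat kernel of $\mathcal A$, lifted to $\mathbb R^d$, is at most $Cs^{-d/2}e^{-|x-x'|^2/(Cs)}$.
- The interior gradient estimate in divergence form [9, Ch. IV]: $\|\nabla e^{s\mathcal A}v\|_\infty\le C\max(1,s^{-1/2})\|v\|_\infty$.

Integrate the first bound in $y'$ and apply Hölder's inequality in $z'$. For every $u\ge1$ this gives
$$\|e^{s\mathcal A}\tilde f\|_\infty\le Cs^{-m/(2u)}|f|_u\qquad(s\le1).$$
For $s\ge1$, the heat kernel bound and the Poincaré inequality give the bound $Ce^{-s/C}|f|_u$. Taking $u=q$ and integrating in $s$ proves the first estimate.

For the second, take $u=p$ and apply the gradient estimate on half of the time interval. The singularity $s^{-1/2-m/(2p)}$ is integrable. Applying Hölder's inequality in all $d$ variables gives the $L^{d+1}$ statement in the same way.

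The third estimate follows from the second and the identity
$$Q_bf-Q_{b'}f=Q_b\big(\nabla(b-b')\cdot\nabla_zQ_{b'}f\big).\qquad\square$$

The next lemma is the Poisson equation method of [10, 1], with constants that do not depend on the kernels.

**Lemma 2.** *Let $p,q$ be finite and as above. Let $f_s$ be adapted and continuously differentiable in $s\ge1$, with values in $C^\infty(\mathbb T^d)$. Then*
$$\int_1^t\big(f_s(X_s)-\Pi_{B_s}(f_s)\big)ds=\sqrt2\int_1^t\nabla Q_{B_s}f_s(X_s)\cdot dW_s+\mathcal R_t,$$
$$|\mathcal R_t|\le C\Big(|f_1|_q+|f_t|_q+\int_1^t\big(|\dot f_s|_q+\|\dot F_s\|_q\,|f_s|_p\big)ds\Big).$$

*Proof.* Put $u_s=Q_{B_s}f_s$. Itô's formula gives the identity with
$$\mathcal R_t=u_1(X_1)-u_t(X_t)+\int_1^t\dot u_s(X_s)\,ds .$$
Differentiating the Poisson equation gives $\dot u_s=Q_{B_s}(\dot f_s+\nabla\dot B_s\cdot\nabla_zu_s)$. Now use Lemma 1 and $\|\nabla\dot B_s\|_q\le C\|\dot F_s\|_q$. ∎

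When $f_s$ depends linearly on a test function in a separable Hilbert space, we apply Lemma 2 to a countable dense set of smooth test functions. We then read it as an identity in the dual space.

We also need two martingale facts. Put $\omega(t)=\sqrt{t\log\log(t+16)}$.

**(M1)** Let $M_t=\int_1^t\Gamma_s\,dW_s$ take values in a separable Hilbert space. Suppose $\|\Gamma_s\|\le Cs^c$ with deterministic $C$ and $c\ge0$. Then $\|M_t\|=O(t^c\omega(t))$ almost surely.

Indeed, if $\int_1^t\|\Gamma_s\|^2ds\le v$, the reduction to dimension two in [11] gives $\mathbb P(\sup_{s\le t}\|M_s\|>u)\le4e^{-u^2/(4v)}$. Apply the Borel–Cantelli lemma along $t=2^n$.

**(M2)** Consider a family of real continuous martingales started at $0$. If their terminal brackets converge in probability to a constant $v$, their terminal values converge in law to $\mathcal N(0,v)$. This is the martingale central limit theorem.

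## 3. Proof of Theorem A

### 3.1 A contraction

Let $\nu_z^b$ be the probability measure on $\mathbb T^m$ proportional to $K(z',z)e^{b(z')}dz'$. Since $\bar g=0$, we have $F[\Pi_b](z)=\nu^b_z(a)$. Equilibria therefore correspond to fixed points of
$$\Phi(b)=\mathcal PE[b],\qquad E[b](z)=\nu_z^b(a)-a(z).$$
The derivative of this map is
$$D\Phi(b)\beta=\mathcal Pc,\qquad c(z)=\operatorname{Cov}_{\nu_z^b}(a,\beta).$$
Let $[b]$ denote the oscillation of $b$ under (K1), and its Lipschitz constant under (K2).

**Lemma 3.** *If $\epsilon_0$ and $c_m$ are small enough, there is $R>0$ such that*
$$[\Phi(b)]\le\tfrac1{10}(R+[b])\ \text{ for all }b,\qquad[D\Phi(b)\beta]\le\tfrac25[\beta]\ \text{ whenever }[b]\le R .$$

*Proof under (K1).* We have $|E[b]|\le L\sqrt m$, so $[\Phi(b)]\le C_mL$. Take $R=10C_mL+1$. If $[b]\le R$, then $\nu_z^b\le e^R\nu_z^0$. Therefore
$$|E[b]|\le Le^R\sqrt{c_K\epsilon},\qquad|c|\le Le^R\sqrt{c_K\epsilon}\,[\beta]. \tag{5}$$
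Since $\mathcal P$ is bounded on $L^\infty$, the claim follows for small $\epsilon$.

*Proof under (K2).* Let $s^2=\nu_z^b(|\cdot-z|^2)$. By (3) and Jensen's inequality, $\nu_z^0(|\cdot-z|^2)\le h^2$. The relative entropy satisfies
$$\operatorname{Ent}(\nu_z^b\,|\,\nu_z^0)=\nu_z^b(b)-\log\nu_z^0(e^b)\le\nu_z^b(b)-\nu_z^0(b)\le[b](s+h).$$
The entropy inequality and (3) give $s^2/h^2\le1+\operatorname{Ent}(\nu_z^b|\nu_z^0)$. Thus $s^2-h^2\le h^2[b](s+h)$, which means
$$s\le s_b:=h+h^2[b].$$

Differentiation in $z$ gives $\nabla_z\nu_z^b(f)=\operatorname{Cov}_{\nu^b_z}(f,\nabla_z\log K)$. Likewise, $\nabla c$ is the covariance of $(a-\nu^b_z(a))(\beta-\nu_z^b(\beta))$ with $\nabla_z\log K$. Using $\lambda s_b\ge1$, we obtain
$$|E[b]|\le Ls_b,\quad|\nabla E[b]|\le2\lambda Ls_b,\quad|c|\le L[\beta]s_b^2,\quad|\nabla c|\le2\lambda L[\beta]s_b^2 .$$

If a field satisfies $\|F\|_\infty\le M$ and $\|\nabla F\|_\infty\le2\lambda M$, then $\|\nabla\mathcal PF\|_\infty\le C_m\Lambda M$. For $m=1$ this holds because $(\mathcal PF)'=F-\int F$. For $m\ge2$, the $j$-th Littlewood–Paley block of $\nabla\mathcal PF$ is bounded by $C_mM\min(1,2^{-j}\lambda)$, and we sum over $j\ge0$. Consequently
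$$[\Phi(b)]\le C_m\Lambda Ls_b,\qquad[D\Phi(b)\beta]\le C_m\Lambda Ls_b^2\,[\beta]. \tag{6}$$
Take $R=1/h$ and $c_m=1/(10C_m)$. Then $s_b=h^2(R+[b])$, which is at most $2h$ when $[b]\le R$. Both claims follow. ∎

So $\Phi$ is a contraction of the complete convex set $\{b:\int b=0,\ [b]\le R\}$. Every fixed point satisfies $[b]\le R/9$, and hence lies in this set. This proves part 1.

The first two bounds in part 4 follow from (6) and (5). Now let $K_\epsilon(z',z)=k(z-z')$ with $k$ even, and put $\rho=e^{b_\infty}$. Then
$$E[b_\infty]=\frac{k*(\rho a)-a\,(k*\rho)}{k*\rho}.$$
Suppose $b_\infty$ is bounded in $C^{j+1/2}$ uniformly in $\epsilon$. Then so is $E[b_\infty]$, and Schauder's estimate bounds $b_\infty=\mathcal PE[b_\infty]$ in $C^{j+3/2}$. Starting from $j=0$, we find that $b_\infty$ is uniformly bounded in every $C^j$.

Evenness and (2) give $\|k*f-f\|_{C^j}\le C\epsilon\|f\|_{C^{j+2}}$. Applying this to $\rho a$ and $\rho$ shows that $E[b_\infty]=O(\epsilon)$ in every $C^j$. Part 4 follows.

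### 3.2 Almost sure convergence

In the rest of Section 3, constants may depend on $K$. Fix an integer $n>d/2$. Let $\mathcal H$ be the dual of $W^{n,2}(\mathbb T^d)$, with norm $\|\cdot\|$.

The kernel is smooth and bounded below. Hence $\mu\mapsto\mathcal PF[\mu]$ is bounded and Lipschitz from probability measures, with the norm of $\mathcal H$, into every $C^k$. Also $\|\dot F_t\|_\infty\le C/t$ by (4). Put
$$M_t(\varphi)=\sqrt2\int_1^t\nabla Q_{B_s}\varphi(X_s)\cdot dW_s .$$
Lemma 2 gives
$$\Big|t\mu_t(\varphi)-\int_0^t\Pi_{B_s}(\varphi)\,ds-M_t(\varphi)\Big|\le C\|\varphi\|_\infty(1+\log t). \tag{7}$$
This extends to each bounded Borel $\varphi$ by mollification. For the extension we use the $L^{d+1}$ bound in Lemma 1, and the fact that $X_s$ has a density by Girsanov's theorem. By Lemma 1 and (M1), $\|M_t\|=O(\omega(t))$ almost surely.

Define
$$b_t=\log\Big(\frac1t\int_0^t\rho_{B_s}\,ds\Big).$$
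These functions are bounded in $C^1$. By (7), $\|\mu_t-\Pi_{b_t}\|\to0$, so $B_t-\Phi(b_t)\to0$ in $C^1$.

Fix $\beta\in C^1$ and $u\ge0$. For positive $\rho$, the condition $[\log\rho-\beta]\le u$ is a family of linear inequalities:
$$(\rho e^{-\beta})(z)\le e^{u\,\mathsf d(z,z')}(\rho e^{-\beta})(z')\qquad\text{for all }z,z'.$$
Here $\mathsf d=1$ under (K1), and $\mathsf d=|z-z'|$ under (K2). The condition is therefore preserved by averaging. Discarding a fixed initial time interval changes $b_t$ by $o(1)$ in $C^1$. It follows that
$$\limsup_{t\to\infty}[b_t-\beta]\le\limsup_{t\to\infty}[B_t-\beta]=\limsup_{t\to\infty}[\Phi(b_t)-\beta].$$

With $\beta=0$, Lemma 3 gives $\limsup[b_t]\le R/9$. With $\beta=b_\infty$, it then gives
$$\limsup[b_t-b_\infty]\le\tfrac25\limsup[b_t-b_\infty].$$
Thus $[b_t-b_\infty]\to0$. Hence, almost surely, $\mu_t\to\mu_\infty$ in $\mathcal H$ and $B_t\to b_\infty$ in every $C^k$.

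### 3.3 The rate

Let $\eta_t=\mu_t-\mu_\infty$. Expanding the quotient that defines $F[\mu]$ gives, in the supremum norm,
$$B_t-b_\infty=\int\mathcal PH_{x'}\,\eta_t(dx')+O(\|\eta_t\|^2).$$
The derivative of $b\mapsto\Pi_b(\varphi)$ at $b_\infty$ in the direction $\beta$ is $\operatorname{Cov}_{\mu_\infty}(\beta,\varphi)$. Therefore
$$\Pi_{B_t}(\varphi)-\mu_\infty(\varphi)=\eta_t(J\varphi)+O(\|\varphi\|_\infty\|\eta_t\|^2). \tag{8}$$

We next bound the powers of $J$. Put $T=D\Phi(b_\infty)$. The definition of $H$ gives
$$\int H_{x'}\,\mu_\infty(dx')=0,\qquad\int\beta(z')\,\mathcal PH_{x'}\,\mu_\infty(dx')=T\beta .$$
Hence $\operatorname{Cov}_{\mu_\infty}(\beta,J\varphi)=\operatorname{Cov}_{\mu_\infty}(T\beta,\varphi)$. Iterating,
$$J^{j+1}\varphi(x')=\operatorname{Cov}_{\mu_\infty}(T^j\mathcal PH_{x'},\varphi).$$
By Lemma 3, $\|J^{j+1}\varphi\|_{C^k}\le C_k(2/5)^j\|\varphi\|_\infty$. Writing $v^J=e^{(\log v)J}$, we conclude that
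$$\|v^J\|_{\rm op}\le Cv^{2/5}\qquad(v\ge1), \tag{9}$$
both on bounded Borel functions and on $W^{n,2}$.

Set $\xi_t=\int_1^t\eta_s\,ds$ and $G_t(\varphi)=t\eta_t(\varphi)-\xi_t(J\varphi)$. By (7) and (8),
$$|G_t(\varphi)-M_t(\varphi)|\le C\|\varphi\|_\infty\Big(1+\log t+\int_1^t\|\eta_s\|^2ds\Big). \tag{10}$$
Solving the linear equation $t\dot\xi_t=J^*\xi_t+G_t$ in $\mathcal H$ yields
$$t\eta_t(\varphi)=G_t(\varphi)+\int_1^tG_s\big(J(t/s)^J\varphi\big)\frac{ds}s. \tag{11}$$

Let $\Theta_t=\sup_{1\le s\le t}s\|\eta_s\|/\omega(s)$. We know that $\eta_s\to0$, and $\omega(s)/\sqrt s$ is increasing. So for every $\delta>0$ there is a finite random $C_\delta$ with
$$\int_1^t\|\eta_s\|^2ds\le C_\delta+2\delta\,\Theta_t\,\omega(t).$$
Also $\int_1^t(t/s)^{2/5}\omega(s)\,ds/s\le10\,\omega(t)$. Combining these with (9)–(11) gives
$$\Theta_t\le C'_\delta+C\delta\,\Theta_t,$$
where $C$ does not depend on $\delta$. For small $\delta$ this shows $\sup_t\Theta_t<\infty$.

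Thus $\|\eta_t\|=O(\omega(t)/t)$, which gives the rate for $A_t$. Equations (10), (11) and (M1) give the same rate for each bounded Borel $\varphi$. Part 2 is proved.

### 3.4 The central limit theorem

The right side of (10) is now $O(\|\varphi\|_\infty(1+\log t)^2)$. Replacing $G$ by $M$ in (11) therefore costs $O(t^{2/5})$. Integrating by parts in $s$, we obtain, almost surely,
$$t\eta_t(\varphi)=\sqrt2\int_1^t\nabla Q_{B_s}\big((t/s)^J\varphi\big)(X_s)\cdot dW_s+O(t^{2/5}).$$
The bracket of this integral, divided by $t$, is
$$2\int_{1/t}^1\big|\nabla Q_{B_{tv}}(v^{-J}\varphi)\big|^2(X_{tv})\,dv .$$

By (9), the integrand is at most $Cv^{-4/5}$, which is integrable. By Lemma 1, we may replace $B_{tv}$ by $b_\infty$ at a cost $o(1)$. The resulting integrand is a continuous function of $(v,X_{tv})\in(0,1]\times\mathbb T^d$. Since $\mu_{tv}\to\mu_\infty$ for every $v>0$, the measures $dv\,\delta_{X_{tv}}$ converge weakly to $dv\otimes\mu_\infty$.

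Hence the normalized bracket converges almost surely to
$$\int_0^1\sigma_{b_\infty}^2(v^{-J}\varphi)\,dv=\Sigma(\varphi).$$
Part 3 follows from (M2). ∎

## 4. Proof of Theorem B

Let $\epsilon\to0$. By (5), $F[\mu_\infty]\to a$ uniformly. Hence $b_\infty\to0$ in every $W^{1,p}$ with $p<\infty$. Both $\rho_{b_\infty}$ and the denominator of $H$ tend uniformly to $1$.

Write
$$J\varphi(x')=\int H_{x'}(z)\cdot v(z)\,dz,\qquad v=\mathcal P^*\big(\rho_{b_\infty}(\bar\varphi-\mu_\infty(\varphi))\big).$$
The operator $\mathcal P^*$ is bounded from $L^\infty$ to $C^{1/2}$. By (2), the probability density $K_\epsilon(z',\cdot)$ concentrates at $z'$, uniformly in $z'$. Therefore $J\to J_0$ in operator norm on bounded functions, where
$$J_0\varphi=g\cdot\mathcal P^*\bar\varphi .$$

Since $\bar g=0$, we have $J_0^2=0$. Thus $\|J\|_{\rm op}$ stays bounded and $\|J^2\|_{\rm op}\to0$. This gives $\|e^{sJ}\|_{\rm op}\le Ce^{s/4}$, uniformly for small $\epsilon$. By Lemma 1, $\sigma_{b_\infty}^2\to\sigma_0^2$ uniformly on sets bounded in the supremum norm. Dominated convergence yields
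$$\Sigma(\varphi)\to\int_0^\infty e^{-s}\sigma_0^2(\varphi+sJ_0\varphi)\,ds=\sigma_0^2(\varphi)+2\sigma_0(\varphi,J_0\varphi)+2\sigma_0^2(J_0\varphi).$$
Here $\sigma_0(\varphi,f)=2\operatorname{Cov}_{\Pi_0}(Q_0\varphi,f)$ is the bilinear form associated with $\sigma_0^2$.

As $V$ is non-separable, some component $g_j$ is not identically zero. Take
$$\psi(z)=\sin2\pi z_j,\qquad\varphi=\mathcal L_0\psi=\Delta\psi-g\cdot\nabla\psi .$$
Then $Q_0\varphi=-\psi$, $\bar\varphi=\Delta\psi$ and $J_0\varphi=-g\cdot\nabla\psi$. The cross term $\sigma_0(\varphi,J_0\varphi)=2\Pi_0(\psi\,g\cdot\nabla\psi)$ vanishes because $\bar g=0$. Hence
$$\lim_{\epsilon\to0}\big(\Sigma(\varphi)-\sigma_{b_\infty}^2(\varphi)\big)=2\sigma_0^2(g\cdot\nabla\psi).$$
This is positive, because $g\cdot\nabla\psi$ has $\Pi_0$-mean zero and is not identically zero. ∎

## 5. Proof of Theorem C

First let $m=1$ and $V(y,z)=A_\star(z)$. We build one example, starting from the limit of two infinitely narrow wells, and then rescale it.

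**Step 1: an extension to measures.** Let $k$ be a smooth, positive, even probability density on $\mathbb T$. For a probability measure $p$ on $\mathbb T$ and a mean-zero $A\in C^2(\mathbb T)$, put
$$\Psi_p(A)=\mathcal P\left[\frac{k*(e^AA'p)-k'*(e^Ap)}{k*(e^Ap)}\right].$$
If $p\propto e^{-A_\star}dz$, then $e^Ap\,a=e^AA'p-(e^Ap)'$. In that case the fixed points of $\Psi_p$ are exactly the equilibria.

Both $\Psi_p(A)$ and its derivative in $A$ are jointly continuous in $(p,A)$, for the weak topology on $p$. For the derivative this holds in operator norm, because the functions integrated against $p$ are uniformly Lipschitz on bounded subsets of $C^2$.

By the implicit function theorem, a fixed point at which $\mathrm{Id}-D\Psi_p$ is invertible persists under small weak perturbations of $p$. Smooth positive densities are weakly dense. It thus suffices to find three such fixed points for an atomic $p$.

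**Step 2: two atoms.** Take $p\propto\delta_0+e^c\delta_{1/4}$ with $c\in\mathbb R$. Define
$$u=A(\tfrac14)-A(0),\qquad v=A'(0)-A'(\tfrac14),\qquad r=u+c,$$
$$S_r=k+e^rk(\cdot-\tfrac14),\qquad\vartheta_r=k/S_r .$$
Then
$$\Psi_p(A)'=v\Big(\vartheta_r-\int_{\mathbb T}\vartheta_r\Big)-(\log S_r)' .$$
So $\Psi_p$ factors through the linear map $A\mapsto(u,v)$. Put
$$I(r)=\int_0^{1/4}\Big(\vartheta_r-\int_{\mathbb T}\vartheta_r\Big),\qquad\tau(r)=\vartheta_r(0)-\vartheta_r(\tfrac14)\in(-1,1),\qquad\zeta=\frac{k'(1/4)}{k(1/4)}.$$
Evenness of $k$ gives $(\log S_r)'(0)=-\zeta(1-\vartheta_r(0))$ and $(\log S_r)'(\frac14)=\zeta\vartheta_r(\frac14)$. The map induced on $\mathbb R^2$ is therefore
$$(u,v)\mapsto\Big(vI(r)-\log\frac{S_r(1/4)}{S_r(0)},\ \ \zeta+\tau(r)(v-\zeta)\Big).$$
Its fixed points are given by $v=\zeta$ and $r-G(r)=c$, where
$$G(r)=\zeta I(r)-\log\frac{S_r(1/4)}{S_r(0)} .$$
The function $G$ is bounded, and $G'=\zeta I'-\tau$.

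We can choose $k$ so that $G'(0)>1$. Start with a nonconstant $k$ that is constant on $[-\frac14,\frac14]$. Then $\vartheta_0=\frac12$ on $[0,\frac14]$. It is not $\frac12$ everywhere, since otherwise $k$ would be $\frac14$-periodic and hence constant. As $\partial_r\vartheta_r=-\vartheta_r(1-\vartheta_r)$,
$$I'(0)=\frac14\Big(\int_{\mathbb T}\vartheta_0(1-\vartheta_0)-\frac14\Big)<0 .$$
A uniformly small even perturbation of $k$ near $\pm\frac14$ makes $\zeta$ arbitrarily negative, while changing $I'(0)$ arbitrarily little. We can thus arrange $\zeta I'(0)>2$, so that $G'(0)>1$.

Now $r-G(r)$ runs from $-\infty$ to $+\infty$ and decreases near $0$. By Sard's theorem it has a regular value $c$ with at least three preimages. At each corresponding fixed point, the Jacobian of the planar map is triangular, with eigenvalues $G'(r)\ne1$ and $\tau(r)\ne1$. The finite-rank operator $D\Psi_p$ has the same nonzero eigenvalues, so $\mathrm{Id}-D\Psi_p$ is invertible. Step 1 provides a smooth $A_\star$ with at least three equilibria.

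**Step 3: scaling.** For $x\in\mathbb R$ and integers $n\ge1$, put
$$\tilde k(x)=\frac{k(x)e^{-x^2}}{\sum_{j\in\mathbb Z}e^{-(x+j)^2}},\qquad k^{(n)}(z)=\sum_{j\in\mathbb Z}n\,\tilde k(n(z+j)).$$
Then $k^{(n)}$ is a smooth, positive, even probability density. It satisfies $k^{(n)}*(f(n\,\cdot))=(k*f)(n\,\cdot)$. So each equilibrium $A$ gives an equilibrium $A(n\,\cdot)$ for the kernel $k^{(n)}$ and the free energy $A_\star(n\,\cdot)$.

We have $\tilde k(x)\asymp e^{-x^2}$ and $|(\log\tilde k)'(x)|\le C(1+|x|)$. Hence (3) holds with $h=C/n$, and $\lambda\le Cn^2$. The constant $L$ is multiplied by $n^2$, so $Lh^2$ does not depend on $n$.

For $m\ge2$, take the product kernel and functions of $z_1$ alone. ∎

## 6. Proof of Theorem D

We write $u_t\lesssim v_t$ if, for every $\delta>0$, we have $u_t\le C_\delta t^\delta v_t$ for all $t\ge1$. The constant $C_\delta$ is almost surely finite and does not depend on test functions. It is deterministic until (M1) is used.

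### Step 1: the kernels

Let $\mathsf s(z)=(\sum_j\sin^2\pi z_j)^{1/2}$. This function is $\pi$-Lipschitz and satisfies $2|z|\le\mathsf s(z)\le\pi|z|$. The normalizing factor of $k_t$ is therefore of order $h_t^{-m}$. Also $t|\partial_tk_t|\le C(1+\mathsf s^2/h_t^2)k_t$. It follows that, for $1\le u\le\infty$,
$$\int|z|^2k_t\le Ch_t^2,\qquad\|k_t\|_u+t\|\partial_tk_t\|_u\le Ch_t^{-m(1-1/u)}. \tag{12}$$

Put $\ell_t=h_t/\log(e+t)$, which decreases in $t$. We claim that
$$k_t(z')\le Ck_t(z)+C(1+t)^{-2}\qquad\text{if }|z-z'|\le\ell_t. \tag{13}$$
If $\mathsf s(z')^2\le(\alpha m+2)h_t^2\log(e+t)$, then $\mathsf s(z)^2-\mathsf s(z')^2\le Ch_t^2$, and the first term suffices. Otherwise the second term suffices.

### Step 2: the bias varies slowly along every path

The key point is that $\dot F_t$ is controlled by the time derivative of a logarithm, so its total variation telescopes. No exploration estimate is needed.

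Let $w_t=\partial_t\log N_t=k_t(\cdot-Z_t)/N_t$. For $t\ge1$ we have $N_t\ge N_1\ge c>0$, with $c$ deterministic. Also $\int N_t\,dz=t$. By Jensen's inequality,
$$\int_1^t\|w_s\|_1\,ds=\int\log\frac{N_t}{N_1}\,dz\le\log t+C .$$

Let $|z-z'|\le\ell_t$. Integrating (13) in time gives $N_t(z)\le CN_t(z')+C\le C'N_t(z')$. Using (13) again, $w_t(z')\le Cw_t(z)+Ct^{-2}$. Averaging over $z$ in this ball yields
$$\|w_t\|_\infty\le C\ell_t^{-m}(\|w_t\|_1+t^{-2}).$$
Interpolation between $L^1$ and $L^\infty$, together with (4), now gives
$$\int_1^t\|\dot F_s\|_q\,ds\le C\ell_t^{-m(1-1/q)}(1+\log t). \tag{14}$$

As $q$ decreases to $\max(1,m/2)$, the exponent $\alpha m(1-1/q)$ decreases to $\kappa$. So for any finite $p>m$, the remainder in Lemma 2 satisfies
$$|\mathcal R_t|\lesssim t^\kappa\sup_{1\le s\le t}\big(|f_s|_p+s|\dot f_s|_p\big). \tag{15}$$

### Step 3: averaging at the scale of the kernel

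For a smooth function $\chi$ on $\mathbb T^d$, define
$$\Xi_t^\chi(z)=\int_0^t\Big(k_s(z-Z_s)\chi(X_s)-k_s*(\rho_{B_s}\bar\chi)(z)\Big)ds .$$
With $r$ as in the theorem, we claim that
$$\|\Xi_t^\chi\|_r\lesssim t^{(1+\kappa)/2}. \tag{16}$$

The interval $[0,1]$ contributes a bounded function. Test the rest against $\varphi(z)$, and apply Lemma 2 with $f_s=\chi\,(k_s*\varphi)$. By (12) and Young's inequality, for $p\ge2$,
$$|f_s|_p+s|\dot f_s|_p\le C\min\big(\|\varphi\|_p,\ h_s^{-m(1/2-1/p)}\|\varphi\|_2\big). \tag{17}$$

First use the second bound in (17). Take $p=2$ if $m=1$, and $p$ slightly larger than $m$ otherwise. By Lemma 1, the martingale part is $L^2(\mathbb T^m)$-valued, with integrand of norm $\lesssim s^{\kappa/2}$. By (M1), its norm is $\lesssim t^{(1+\kappa)/2}$. By (15), the remainder has $L^2$ norm $\lesssim t^{3\kappa/2}$. This proves (16) when $\kappa\le\frac12$.

For larger $\kappa$, estimate the remainder using the first bound in (17), with $p=m+1$. By duality its $L^{1+1/m}$ norm is $\lesssim t^\kappa$. Since $\kappa<1$ and $1+1/m\le2$, (16) follows.

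### Step 4: proof of part 1

Put $E_t=F_t-a$, which is uniformly bounded. Define
$$S_t=\Xi_t^{\nabla_zV}-a\,\Xi_t^1,\qquad\widehat N_t=\int_0^tk_s*\rho_{B_s}\,ds,$$
$$D_t=\int_0^t\big(k_s*(\rho_{B_s}a)-a\,(k_s*\rho_{B_s})\big)ds .$$
Then
$$N_tE_t=S_t+D_t,\qquad N_t=\widehat N_t+\Xi^1_t. \tag{18}$$

With $\rho=\rho_{B_s}$, the integrand of $D_t$ at $z$ equals
$$\rho(z)(k_s*a-a)(z)+\int k_s(u)\big(\rho(z+u)-\rho(z)\big)\big(a(z+u)-a(z)\big)du .$$
Its $L^2$ norm is at most $Ch_s^2$, because $k_s$ is even and $\rho$ is uniformly bounded in $W^{1,2}$. Thus
$$\|D_t\|_2\le C\int_0^th_s^2\,ds. \tag{19}$$

Since $B_s$ is uniformly bounded, $\widehat N_t\ge t/C$ everywhere. By (18),
$$\widehat N_tE_t=S_t+D_t-E_t\,\Xi_t^1 .$$
Combining this with (16), (19) and the boundedness of $E_t$ gives
$$\|E_t\|_r\lesssim t^{-\gamma}. \tag{20}$$
As $B_t=\mathcal PE_t$, this is the stated rate. Interpolating (20) with the $L^\infty$ bound shows that $B_t\to0$ in every $W^{1,p}$ with $p<\infty$.

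Finally, apply Lemma 2 to a fixed smooth $f$. The martingale and the remainder are $o(t)$, by (M1) and (15). Also $\Pi_{B_s}(f)\to\Pi_0(f)$. Using a countable dense family of $f$, we get $\mu_t\to\Pi_0$ almost surely.

### Step 5: proof of part 2

Here $m\le3$, $\kappa<\frac25$, $r=2$ and $\gamma=\frac{1-\kappa}2>\frac3{10}$. By (18),
$$tB_t=\mathcal PS_t+\mathcal PD_t-\mathcal P\big(E_t(N_t-t)\big). \tag{21}$$
Since $\alpha>\frac14$, (19) gives $\|\mathcal PD_t\|_2=o(\sqrt t)$.

For the last term, (16) and (20) give
$$\|N_t-t\|_2\le\|\Xi_t^1\|_2+\int_0^t\|\rho_{B_s}-1\|_2\,ds\lesssim t^{1-\gamma}.$$
Also $\|E_t\|_3\le C\|E_t\|_2^{2/3}$. For $m\le3$, the space $W^{1,6/5}$ embeds in $L^2$. Therefore
$$\big\|\mathcal P\big(E_t(N_t-t)\big)\big\|_2\le C\|E_t\|_3\,\|N_t-t\|_2\lesssim t^{1-5\gamma/3}.$$
This is $o(\sqrt t)$, because $\gamma>\frac3{10}$.

It remains to treat $\mathcal PS_t$. For $\|\varphi\|_2\le1$, let $v=\mathcal P^*\varphi$. Then
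$$\langle\mathcal PS_t,\varphi\rangle=\int_0^t\big(f_s(X_s)-\Pi_{B_s}(f_s)\big)ds,\qquad f_s=\nabla_zV\cdot(k_s*v)-k_s*(a\cdot v).$$
The fields $v$ form a bounded subset of $W^{1,2}$, and hence a relatively compact subset of $L^4$. So, uniformly in $\varphi$,
$$|f_s|_4+s|\dot f_s|_4\le C,\qquad|f_s-g\cdot v|_4\to0 .$$
Apply Lemma 2 with $p=4>m$. By (15), the remainder is $o(\sqrt t)$ in $L^2$.

Define $\Gamma(x)\in L^2(\mathbb T^m)^d$ by
$$\langle\Gamma(x),\varphi\rangle=\sqrt2\,\nabla Q_0(g\cdot\mathcal P^*\varphi)(x).$$
By Lemma 1 and the compactness just noted, the right side defines a compact operator from $L^2(\mathbb T^m)$ to $C(\mathbb T^d)^d$. By the Arzelà–Ascoli theorem, $x\mapsto\Gamma(x)$ is norm-continuous.

By Lemma 1 and part 1, the $L^2$-valued integrand in Lemma 2 is uniformly bounded, and its difference from $\Gamma(X_s)$ tends to $0$ almost surely. Itô's isometry, dominated convergence and (21) now give
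$$\sqrt t\,B_t-\frac1{\sqrt t}\int_1^t\Gamma(X_s)\cdot dW_s\to0\qquad\text{in probability in }L^2(\mathbb T^m).$$

Test the normalized integral against $\varphi$. Since $\mu_t\to\Pi_0$, its bracket converges to $\sigma_0^2(g\cdot\mathcal P^*\varphi)$. By (M2), every linear functional has the stated Gaussian limit.

For tightness, let $P_{>n}$ be the projection on Fourier modes of size greater than $n$. The second moment of the projected normalized integral is at most $\sup_x\|P_{>n}\Gamma(x)\|_2^2$. This tends to $0$ as $n\to\infty$, because $\Gamma$ has compact range. Convergence in law in $L^2$ follows.

Suppose instead that $X$ is driven by $\nabla A_\star$. Then Lemma 2 holds with $Q_0,\Pi_0$ in place of $Q_{B_s},\Pi_{B_s}$. Steps 3–5 apply with $\rho_{B_s}$ replaced by $1$, and give the same limit.

### Step 6: proof of part 3

Take $f_s=(\varphi-\mu_\star(\varphi))e^{-A_s}$. Then
$$\Pi_{B_s}(f_s)=0,\qquad\|f_s\|_\infty\le C,\qquad|\dot f_s|_q\le C\|\dot F_s\|_q .$$
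By Lemma 2 and (14), the remainder is $\lesssim t^\kappa$, which is $o(\sqrt t)$.

By Lemma 1 and part 1, the bracket divided by $t$ converges to $\sigma_0^2\big(e^{-A_\star}(\varphi-\mu_\star(\varphi))\big)$. Also $t^{-1}\int_0^te^{-A_s(Z_s)}ds\to\Pi_0(e^{-A_\star})$. The claim follows from (M2) and Slutsky's lemma. ∎

**Why $m\le3$ is necessary in part 2.** Suppose $g\not\equiv0$. For $n\in\mathbb Z^m\setminus\{0\}$, let
$$f_n=g\cdot\mathcal P^*\big(\sqrt2\cos(2\pi n\cdot z)\big).$$
Then $\Pi_0(|\nabla f_n|^2)\le C$. By the Riemann–Lebesgue lemma, $\Pi_0(f_n^2)\ge c|n|^{-2}$ for all large $n$ in some open cone. Since $\Pi_0(f_n^2)=\Pi_0(\nabla f_n\cdot\nabla Q_0f_n)$, the Cauchy–Schwarz inequality gives $\sigma_0^2(f_n)\ge c|n|^{-4}$ for these $n$. The sum over $n$ diverges when $m\ge4$. In that case no Gaussian law on $L^2(\mathbb T^m)$ has the covariance in part 2.
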